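\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\tail}{tail}
\newcommand{\from}{\colon}
\newcommand{\cantor}{2^{\omega}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\define}[1]{\emph{#1}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{A short proof of a theorem of Day and Marks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Day and Marks proved that every hyper-Borel-finite equivalence relation has
an injective Borel reduction to many-one equivalence which is nonuniform in a
strong sense, and whose values are many-one incomparable with those of
countably many prescribed Borel functions taking incomputable values. We give
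a short proof of the full theorem. The coding is done by prefixing letters to
words, and the verification is a single pigeonhole argument about finite
automata.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a construction of nonuniform invariant functions
due to Day and Marks \cite{DM}. Their starting point was a question of Slaman
and Steel \cite{SS}: is Turing equivalence the union of an increasing
sequence of Borel equivalence relations $E_n$ such that no real $x$ uniformly
computes infinitely many members of $[x]_{E_n}$? They showed
\cite[Theorem 3.5]{DM} that the answer is yes exactly when all countable
Borel equivalence relations are hyper-Borel-finite
(Definition~\ref{defn:hbf}).

Their main theorem \cite[Theorem 5.5]{DM} turns hyper-Borel-finiteness into a
Borel reduction to many-one equivalence with several additional properties.
As a consequence, a positive answer to Slaman and Steel's question would make
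$\equiv_m$ a universal countable Borel equivalence relation, although Marks
\cite{M} has shown that it is not uniformly universal. It would also give a
function from Turing degrees to many-one degrees lying outside the uniform
class analyzed by Kihara and Montalb\'an \cite{KM}. We reprove this theorem
with the same hypotheses and conclusions (Theorem~\ref{thm:main}). The only
earlier proof we know is the original one, and we use none of its lemmas.

The plan of the construction is that of Day and Marks. Each real $x$ receives
a private supply of bits $g(x)$. One copies $f(y)$ into a designated part of
$f(x)$ if $x$ and $y$ are related at the appropriate level of an increasing
union $E = \bigcup_n E_n$, and fills all other positions from $g(x)$. As they
point out, recursions of this kind appear in \cite[Theorem 2.5]{MSS} and
\cite[Theorem 3.6]{M}. One then shows that any incomputable real reducible to
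$f(x)$ shares an incomputable part with a single $g(y)$. Two further ideas
come from \cite{DM}. The points that a reduction tries to visit are described
before the $E_n$ are chosen, and infinite joins are handled by calling a set
large when it has infinitely many infinite columns.

We carry out this plan differently in three places.

First, the positions of $f(x)$ are words, and the coding maps are $w \mapsto
aw$ for letters $a$. The letters are binary strings, and we code only with
the initial segments of one real $p$, in the spirit of retraceable sets
\cite{DeM}. Each bit of $p$ is chosen independently of the others to deal
with one reduction (Lemma~\ref{lem:p}). This replaces the stage-by-stage
construction of coding functions in \cite[Lemma 5.2]{DM} and the associated
decoding functions.

Second, we follow a reduction with a finite automaton, which we enlarge
whenever many different unread suffixes leave it by the same edge. Since we
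count suffixes, the reduction to $g(y)$ that we find has infinite range by
definition, and paths which revisit a point need no separate treatment. One
claim with two short cases takes the place of the three claims in the
original proof, with their trees of sequences without repetitions and their
subcases.

Third, we get $g$ from the ordinary Kuratowski--Mycielski theorem by
diagonalizing in a spare coordinate (Lemma~\ref{lem:g}). The strengthening of
that theorem proved in \cite[Lemma 4.3]{DM} is not needed.

\subsection{Preliminaries}

A real is an element of $\cantor$. Thus $z \leq_m y$ means that $z = y \circ
\alpha$ for a computable $\alpha \from \omega \to \omega$, and $z \leq_1 y$
means that $\alpha$ can be taken injective. The join $\bigoplus_i z_i$ has
value $z_i(n)$ at the code of the pair $(i,n)$. We write $y \perp z$ if every
real that is many-one reducible to both $y$ and $z$ is computable. A real $y$
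is \define{bi-immune} if $y \circ \beta$ is incomputable for every computable
$\beta$ with infinite range.

\begin{defn}[{\cite[Definition 3.1]{DM}, after \cite{SS}}]\label{defn:hbf}
A countable Borel equivalence relation $E$ on $\cantor$ is
\define{hyper-Borel-finite} if for every sequence of Borel functions $h_k
\from \cantor \to (\cantor)^\omega$ there are Borel equivalence relations
$E_0 \subset E_1 \subset \ldots$ with union $E$ such that, for all $n$, $k$
and $x$, the range of $h_k(x)$ is not an infinite subset of $[x]_{E_n}$.
\end{defn}

We quote two classical results.
\begin{itemize}
\item The Lusin--Novikov theorem \cite[Theorem 18.10]{K}: a Borel subset of
$\cantor \times \cantor$ with countable vertical sections is the union of the
graphs of countably many Borel functions with Borel domains.
\item The Kuratowski--Mycielski theorem \cite[Theorem 19.1]{K}: if $C \subset
\cantor \times \cantor$ is comeager, then there is a homeomorphic copy $P
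\subset \cantor$ of Cantor space such that $(y,z) \in C$ for all distinct
$y,z \in P$.
\end{itemize}

Throughout Sections~\ref{sec:g} and~\ref{sec:construction}, $E$ is a
countable Borel equivalence relation on $\cantor$. Apply the Lusin--Novikov
theorem to $E$, extend each of the resulting functions by the identity, and
list each one infinitely often. This gives Borel functions $T_1, T_2, \ldots$
on $\cantor$ with graphs contained in $E$, such that whenever $x \E y$ we
have $T_k(x) = y$ for infinitely many $k$.

\section{Minimal pairs from the Kuratowski--Mycielski theorem}
\label{sec:g}

The following variant of \cite[Lemma 4.2]{DM} supplies the private bits.

\begin{lemma}\label{lem:g}
For any sequence of Borel functions $f_i \from \cantor \to \cantor$, there is
a Borel function $g \from \cantor \to \cantor$ such that
\begin{enumerate}
\item[(a)] every $g(x)$ is bi-immune;
\item[(b)] $g(x) \perp g(y)$ whenever $x \neq y$;
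\item[(c)] $g(x) \perp f_i(y)$ for all $i$ whenever $x \E y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be computable. If $\beta$ has finite range, then $y
\circ \beta$ is computable for every $y$. If $\beta$ has infinite range, then
after specifying finitely many bits of $y$ and $z$ we are still free to make
$y(\beta(n)) \neq z(\alpha(n))$ for some $n$. So the closed set $\{(y,z)
\colon y \circ \beta = z \circ \alpha\}$ is nowhere dense, and likewise so is
$\{y \colon y \circ \beta = c\}$ for each computable real $c$. Hence the
pairs $(y,z)$ of bi-immune reals with $y \perp z$ form a comeager set. The
Kuratowski--Mycielski theorem now gives a continuous injection $G \from
\cantor \times \cantor \to \cantor$ whose values are bi-immune, with any two
distinct values related by $\perp$.

Consider the Borel set
\[B = \{(x,t) \colon G(x,t) \not\perp f_i(T_k(x)) \text{ for some } i,k\}.\]
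For fixed $x$, only countably many incomputable reals are many-one reducible
to some $f_i(T_k(x))$, and each of them is many-one reducible to $G(x,t)$ for
at most one $t$. So $B$ has countable vertical sections, and it is covered by
the graphs of Borel functions $t_n \from \cantor \to \cantor$, $n \in
\omega$. Define $t(x)(n) = 1 - t_n(x)(n)$. Then $(x,t(x)) \notin B$ for all
$x$, so $g(x) = G(x,t(x))$ is as required.
\end{proof}

\section{The nonuniform construction}
\label{sec:construction}

A \define{letter} is a nonempty finite binary string $a = a(0) \ldots
a(|a|-1)$, and a \define{word} is a finite sequence of letters. We identify
the set $W$ of words with $\omega$ by a computable bijection, so that reals
are functions from $W$ to $2$. Put $y \cdot a = T_{|a|}(y)$, and define $y
\cdot w$ for a word $w$ by applying its letters from left to right. An
\define{edge} is a pair $(y,a)$ consisting of a real and a letter, regarded
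as leading from $y$ to $y \cdot a$. A word thus spells a path of edges from
any given real.

Let $\rho_0, \rho_1, \ldots$ list the total computable functions from
$\omega^2$ to $W$. The objects defined next depend on an index $k$, which we
usually omit from the notation. Let
\[C_i = \{\rho_k(i,n) \colon n \in \omega\}.\]
Call a letter $a$, and any edge $(y,a)$, \define{short} if $|a| \leq k$ and
\define{long} otherwise. There are only finitely many short letters.

\begin{defn}\label{defn:heavy}
Fix $k \in \omega$ and $x \in \cantor$. For a finite set $F$ of edges, let
\[V(F) = \{x\} \cup \{y \cdot a \colon (y,a) \in F\}.\]
Given a word $w$, write $w = uv$, where $u$ is the longest initial segment of
$w$ whose path from $x$ uses only edges in $F$, and put
\[r_F(w) = (x \cdot u, v) \in V(F) \times W.\]
If $A$ is a set of letters, say that $(y,A)$ is \define{heavy for $F$} if,
for infinitely many $i$, there are infinitely many words $v$ beginning with a
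letter in $A$ such that $(y,v) \in r_F(C_i)$. An edge $(y,a)$ is heavy for
$F$ if $(y,\{a\})$ is. Finally, let
\[F_0 = \emptyset, \qquad
F_{m+1} = F_m \cup \{\text{short edges that are heavy for } F_m\},\]
and let $V_k(x) = \bigcup_m V(F_m)$.
\end{defn}

The pair $r_F(w)$ records where the finite automaton $F$ stops on input $w$
and what is left unread. So, for fixed $x$ and $F$, the function $r_F$ is
computable once we number the finite set $V(F)$. An edge that is heavy for
$F$ starts in $V(F)$ and does not belong to $F$. In particular, each $F_m$ is
finite and $V_k(x) \subset [x]_E$.

\begin{lemma}\label{lem:borel}
For each $k$ there is a Borel function $h_k \from \cantor \to
(\cantor)^\omega$ such that $h_k(x)$ has range $V_k(x)$ for every $x$.
\end{lemma}

\begin{proof}
All points in Definition~\ref{defn:heavy} have the form $x \cdot u$. By
induction on $m$, the condition $(x \cdot u, a) \in F_m$ is Borel in $x$ for
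every word $u$ and letter $a$. Indeed, $r_{F_m}(w) = (x \cdot u, v)$ is a
finite Boolean combination of such conditions and of equations $x \cdot u' =
x \cdot u$, and heaviness is obtained from it by quantifying over numbers and
words. So $x \cdot u \in V_k(x)$ is a Borel condition on $x$. Let $h_k(x)(u)
= x \cdot u$ when it holds, and $h_k(x)(u) = x$ otherwise.
\end{proof}

Next we choose the real $p$. The point of the following lemma is that $p(k)$
does not depend on $x$ or $F$.

\begin{lemma}\label{lem:p}
For each $k$ there is a bit $p(k)$ such that the set of letters
\[L = \{a \colon |a| > k \text{ and } a(k) \neq p(k)\}\]
has the following property. Suppose $x \in \cantor$, $F$ is a finite set of
short edges, no short edge is heavy for $F$, and every $r_F(C_i)$ is
infinite. Then $(y,L)$ is heavy for $F$ for some $y \in V(F)$.
\end{lemma}

\begin{proof}
Let $\tail(w)$ be what remains of $w$ after deleting its longest initial
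segment of short letters, and let $D_i = \tail(C_i)$. Each nonempty word in
$D_i$ begins with a long letter $a$, and $a(k)$ is $0$ or $1$. So if
infinitely many $D_i$ are infinite, we can choose $p(k)$ so that infinitely
many $D_i$ contain infinitely many words beginning with a letter in $L$.
Otherwise let $p(k) = 0$.

Now let $x$ and $F$ be as in the statement, and let $R_i \subset W$ be the
projection of $r_F(C_i)$ to the second coordinate. Each $R_i$ is infinite,
since $V(F)$ is finite. Also $D_i = \tail(R_i)$, since $F$ reads only short
letters. Finitely many short edges start in $V(F)$, and none is heavy. So for
all but finitely many $i$, only finitely many words in $R_i$ begin with a
short letter. As $\tail$ fixes all other words, $D_i$ and $R_i$ differ by a
finite set for these $i$, and in particular $D_i$ is infinite. By the choice
of $p(k)$, infinitely many $R_i$ therefore contain infinitely many words
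beginning with a letter in $L$. Since $V(F)$ is finite, some $(y,L)$ is heavy
for $F$.
\end{proof}

We can now prove the theorem.

\begin{thm}[Day and Marks {\cite[Theorem 5.5]{DM}}]\label{thm:main}
Let $E$ be a hyper-Borel-finite equivalence relation on $\cantor$, and let
$f_i \from \cantor \to \cantor$, for $i \in \omega$, be Borel functions all
of whose values are incomputable. There is a Borel injection $f \from \cantor
\to \cantor$ with the following properties, for all $x,y \in \cantor$.
\begin{enumerate}
\item If $x \E y$, then $f(x) \equiv_1 f(y)$.
\item If $x$ and $y$ are not $E$-equivalent, then $f(y) \nleq_m f(x)$, and so
$f(x) \not\equiv_m f(y)$.
\item For every $i$, $f(x) \nleq_m f_i(x)$ and $f_i(x) \nleq_m f(x)$.
\item If $x_0, x_1, \ldots$ are distinct reals, then $\bigoplus_i f(x_i)
\nleq_m f(x)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $g$ from Lemma~\ref{lem:g} and $p \in \cantor$ from Lemma~\ref{lem:p}.
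Let $E_0 \subset E_1 \subset \ldots$ be given by Definition~\ref{defn:hbf}
for the functions $h_k$ of Lemma~\ref{lem:borel}. Call an edge $(y,a)$
\define{open} if $a$ is an initial segment of $p$ and $y \mathrel{E_{|a|}} y
\cdot a$. Call it \define{closed} otherwise. Define, by recursion on the
length of $w$,
\[f(y)(w) = \begin{cases}
f(y \cdot a)(v) & \text{if $w = av$ and $(y,a)$ is open,}\\
g(y)(w) & \text{if $w$ is empty, or $w = av$ and $(y,a)$ is closed.}
\end{cases}\]
Induction on the length of $w$ shows that $y \mapsto f(y)(w)$ is Borel, so
$f$ is Borel.

For (1), suppose $x \E y$. Choose $k$ such that $T_k(x) = y$ and $x
\mathrel{E_k} y$, and let $a = p \restriction k$. Then $(x,a)$ is an open
edge leading to $y$, so $f(y)(w) = f(x)(aw)$ for all $w$. Thus $f(y) \leq_1
f(x)$, and (1) follows by symmetry.

The remaining properties rest on one claim.

\begin{claim*}
If $z_0, z_1, \ldots$ are incomputable reals and $\bigoplus_i z_i \leq_m
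f(x)$, then there is $y \E x$ such that $z_i \not\perp g(y)$ for infinitely
many $i$.
\end{claim*}

\begin{proof}\renewcommand{\qedsymbol}{$\square$ Claim.}
Fix $k$ such that $z_i(n) = f(x)(\rho_k(i,n))$ for all $i$ and $n$, and use
Definition~\ref{defn:heavy} with this $k$ and $x$. If $F$ is a finite set of
open edges, then the first clause of the definition of $f$ gives
\[r_F(\rho_k(i,n)) = (y,v) \implies z_i(n) = f(y)(v). \tag{$*$}\]
We will find a finite set $F$ of open edges, a real $y \E x$, and a
computable set $A$ of letters, such that $(y,A)$ is heavy for $F$ and $(y,a)$
is closed for all $a \in A$.

\emph{Case 1: some $F_m$ contains a closed edge.} Let $m$ be least such that
$F_{m+1}$ contains a closed edge $(y,a)$. Then $F = F_m$, $y$ and $A = \{a\}$
are as required.

\emph{Case 2: every $F_m$ consists of open edges.} A short open edge joins
two $E_k$-equivalent points, so by induction $V(F_m) \subset [x]_{E_k}$ for
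all $m$. Thus $V_k(x)$, the range of $h_k(x)$, is contained in $[x]_{E_k}$,
and so it is finite. Only finitely many short edges start in $V_k(x)$, so
$F_{m+1} = F_m$ for some $m$. Let $F = F_m$. Then no short edge is heavy for
$F$. Every $r_F(C_i)$ is infinite, since otherwise $(*)$ would compute $z_i$
from finitely many bits. By Lemma~\ref{lem:p}, $(y,L)$ is heavy for $F$ for
some $y \in V(F)$. No letter in $L$ is an initial segment of $p$, so we may
take $A = L$.

Now let $i$ be one of the infinitely many indices witnessing that $(y,A)$ is
heavy for $F$. The set of $n$ such that $r_F(\rho_k(i,n))$ has the form
$(y,av)$ with $a \in A$ is computable and infinite. Let $\alpha$ enumerate it
in increasing order, and define $\beta$ by $r_F(\rho_k(i,\alpha(n))) =
(y,\beta(n))$. Then $\beta$ is computable, and it has infinite range by the
choice of $i$. By $(*)$ and the second clause of the definition of $f$,
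\[z_i \circ \alpha = f(y) \circ \beta = g(y) \circ \beta.\]
This real is incomputable because $g(y)$ is bi-immune. So $z_i \not\perp
g(y)$.
\end{proof}

Let $d$ be the letter consisting of the single bit $1 - p(0)$. Every edge
$(x,d)$ is closed, so we may define
\[g^*(x)(w) = f(x)(dw) = g(x)(dw).\]
The real $g^*(x)$ is many-one reducible to both $f(x)$ and $g(x)$, and it is
incomputable by Lemma~\ref{lem:g}(a). By Lemma~\ref{lem:g}(b),
\[g^*(x) \not\perp g(y) \iff x = y. \tag{$**$}\]
Since $f(x)$ determines $g^*(x)$, it follows that $f$ is injective.

For (2) and (4), suppose $\bigoplus_i f(x_i) \leq_m f(x)$, where the $x_i$
are arbitrary reals. Then $\bigoplus_i g^*(x_i) \leq_m f(x)$. By the Claim
and $(**)$, infinitely many $x_i$ are equal to a single member of $[x]_E$.
This proves (4). If $f(y) \leq_m f(x)$, we may take $x_i = y$ for all $i$ and
conclude that $y \E x$. This proves (2).

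For (3), if $f(x) \leq_m f_i(x)$, then $g^*(x)$ witnesses that $g(x)
\not\perp f_i(x)$. If $f_i(x) \leq_m f(x)$, then the Claim, applied to the
constant sequence with value $f_i(x)$, gives $y \E x$ with $g(y) \not\perp
f_i(x)$. Both conclusions contradict Lemma~\ref{lem:g}(c).
\end{proof}

The Claim also upgrades the incomparabilities in (2) and (3) to minimal
pairs.

\begin{cor}
The function $f$ constructed above satisfies $f(x) \perp f_i(x)$ for all $x$
and $i$, and $f(x_0) \perp f(x_1)$ whenever $x_0$ and $x_1$ are not
$E$-equivalent.
\end{cor}

\begin{proof}
Suppose $z \leq_m f(x_0)$ is incomputable. By the Claim, there are $y_0 \E
x_0$ and an incomputable $z_0$ reducible to both $z$ and $g(y_0)$. So $z
\nleq_m f_i(x_0)$ by Lemma~\ref{lem:g}(c). If $z \leq_m f(x_1)$, then the
Claim applied to $z_0$ and $x_1$ gives $y_1 \E x_1$ with $z_0 \not\perp
g(y_1)$. Then $y_0 = y_1$ by Lemma~\ref{lem:g}(b), so $x_0 \E x_1$.
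\end{proof}

\section{An open question}

The proof uses the fact that a many-one reduction asks a single question on
each input, and so follows a single path. We do not know whether the analogue
of parts (1) and (2) holds for Turing reductions.

\begin{question}
Is every hyper-Borel-finite equivalence relation Borel reducible to Turing
equivalence?
\end{question}

A recent preprint of Steifer \cite{St} shows that Turing equivalence is not a
universal countable Borel equivalence relation. By that result and
\cite[Theorem 3.5]{DM}, a positive answer here would settle Slaman and
Steel's question negatively.

\end{document}
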